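# Explicit tent schemes of arbitrary order: strong stability, entropy stability and convergence under the usual CFL condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a fully explicit discontinuous Galerkin (DG) scheme of any degree $p$ on unstructured spacetime tents, with a fixed number of stages per tent. For linear symmetric hyperbolic systems the scheme is linear and strongly stable under the usual local CFL condition. This solves a problem posed by Gopalakrishnan and Sun. For nonlinear systems with a convex entropy, in any dimension, it is conservative and satisfies an entropy inequality in every tent. It converges to smooth solutions at the rate $h^{p+1/2}$, with local time steps, quadrature and limiting all included in the analysis. With an optional shock switch, which preserves this rate, it converges to the Kruzhkov solution of multidimensional scalar laws.

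## 1. Introduction

### Previous results

Tent pitching advances a spacelike front one vertex at a time, so that each vertex has its own time step. For linear systems, methods that solve a coupled spacetime problem in each tent are stable and of high order [5, 16]. Mapped tent pitching [7] replaces these solves by explicit time stepping. Standard Runge–Kutta methods then lose accuracy, which led to the structure-aware Taylor (SAT) and Runge–Kutta methods [6, 8].

Drake, Gopalakrishnan, Schöberl and Wintersteiger [4] proved the rate $h^{p+1/2}$ for the linear semidiscrete scheme and began the fully discrete analysis. Gopalakrishnan and Sun [9] proved that the $s$-stage SAT method is weakly stable if $\Delta t\lesssim h^{1+1/s}$. They improved the exponent to $1+1/(2s-2p)$ for $0<p\le(s-1)/2$, but obtained the usual condition $\Delta t\lesssim h$ only for $p=0$. They asked for a tent scheme that is strongly stable under the usual condition. For nonlinear systems we know of no convergence theorem for an explicit high-order tent scheme.

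Outside the tent literature, the closest results are these.

* Runge–Kutta DG methods for nonlinear symmetrizable systems have error estimates for time orders two [21] and three [15], with a global time step.
* Semidiscrete entropy-stable DG methods for systems have an $O(h^p)$ estimate on quasi-uniform meshes [1]. For scalar laws, Wei and Shu [19] prove optimal semidiscrete estimates. They also prove convergence to discontinuous solutions for strictly convex fluxes, assuming an $L^\infty$ bound.
* Explicit fully discrete entropy inequalities are obtained by limiting in [13, 14, 18]. The results include a Lax–Wendroff theorem [18] and accuracy preservation under a nondegeneracy assumption [14]. We know of no global high-order error estimate for these schemes.
* Explicit local time stepping has a rigorous second-order theory for linear waves [10, 11].

### What is new

Theorem 1 answers the question in [9]. Theorem 2 gives, to our knowledge, the first error estimate of arbitrary order for an explicit, fully discrete, entropy-stable scheme for nonlinear systems, even among schemes with a global time step. Theorem 3 treats discontinuous solutions.

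There are two main ideas. First, if a contraction $R$ preserves the norm of $w$, then $R^*Rw=w$. A strongly stable scheme that reproduces polynomial solutions must therefore have an adjoint that reproduces them too. We arrange this by correcting the SAT expansion from the bottom of the tent with an adjoint expansion from the top.

Second, we avoid the usual a priori assumption that the pointwise error is $O(h)$. Where the local error is below $h$ we use linearized stability, in the spirit of Strang [17]. Elsewhere we use the entropy inequality, through a discrete form of the relative entropy method [3].

## 2. The scheme and the theorems

### Equations

Let $\Omega$ be a $d$-dimensional flat torus. In entropy variables $v\in\mathbb R^m$, a system with a strongly convex entropy has the form [3]
$$\partial_tg(v)+\operatorname{div}f(v)=0\quad\text{in }\Omega\times(0,t_*),\qquad g=\nabla\psi_0,\quad f_j=\nabla\psi_j .$$
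Here $f$ has columns $f_1,\dots,f_d$. The entropy pair is $\eta=v\cdot g-\psi_0$, $q_j=v\cdot f_j-\psi_j$. For a slope $\xi\in\mathbb R^d$, put $\Psi_\xi=\psi_0-\sum_j\xi_j\psi_j$ and $G_\xi=\nabla\Psi_\xi=g-f\xi$.

**(H)** The $\psi_j$ are smooth on $\mathbb R^m$, and each of their derivatives of order at least two is bounded. Moreover $\nabla^2\Psi_\xi\ge\gamma_0>0$ for all $\xi$ in a compact convex neighbourhood $\Xi$ of $0$.

Theorem 2(c) replaces this global hypothesis by a local one. Under (H), $G_\xi$ has a smooth inverse $V_\xi$ with bounded derivatives. The Legendre transform $\Psi_\xi^*$ is uniformly convex, and
$$\nabla\Psi_\xi^*=V_\xi,\qquad \Psi^*_\xi(G_\xi(v))=\eta(v)-q(v)\cdot\xi .$$

### Tents

Fix a conforming shape-regular simplicial mesh. A *tent mesh* is a sequence of continuous piecewise affine fronts $t=\varphi(x)$, increasing from $0$ to $t_*$, with $\nabla\varphi\in\Xi$ (causality). Consecutive fronts $\varphi^-\le\varphi^+$ differ at one vertex. They enclose a tent $T$ over the patch $\omega=\omega_T$ of that vertex. Put
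$$\delta=\varphi^+-\varphi^-,\qquad h_T=\operatorname{diam}\omega,\qquad \lambda=\max\delta/h_T,\qquad h=\max_Th_T\le1 .$$
The local CFL condition is $\lambda\le\lambda_0$ in every tent. Since causality bounds $\lambda$, this can always be achieved by splitting each $\delta$ into a fixed number of equal parts.

The *depth* $\Lambda$ is the maximum of $\sum_i h_{T_i}$ over sequences of tents, in pitching order, in which consecutive patches share an element. The tents above one element form such a sequence, so
$$\sum_T|\omega_T|h_T\le\Lambda|\Omega|.\tag{1}$$
Section 8 shows that every shape-regular mesh admits tents of height comparable to $h_T$ with $\Lambda\le Ct_*$.

### Discretization of one tent

Let $p\ge1$. Let $X$ be the space of $\mathbb R^m$-valued discontinuous piecewise polynomials of degree $p$ on $\omega$, and let $\Pi$ be the elementwise $L^2$ projection. Write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ products over $\omega$ and over its interior facets, **both divided by $|\omega|$**. On $X$, the norm $\|\cdot\|$ of $(\cdot,\cdot)$ is uniformly equivalent to the maximum norm.

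A subscript $Q$ denotes fixed reference quadratures with positive weights, exact to degree $2p+2$. The rule on an element $K$ is $Q_K$. Facet averages are $\{\cdot\}$, and $[\![w]\!]=w_K-w_{K'}$ when the normal $n$ points out of $K$.

Write $G^\pm=G_{\nabla\varphi^\pm}$ and $V^\pm=V_{\nabla\varphi^\pm}$. For a classical solution, the chain rule shows that $\hat v(x,s)=v(x,\varphi^-+s\delta)$ satisfies the mapped equation of [7]:
$$\partial_s\big[G^-(\hat v)-sf(\hat v)\nabla\delta\big]+\operatorname{div}(\delta f(\hat v))=0,\qquad0\le s\le1.\tag{2}$$

Fix a symmetric positive definite matrix $S$. For $Z\in X$, set $v=V^-(Z)$ pointwise and define $\mathcal N(Z),\mathcal A(Z)\in X$ by
$$(\mathcal N(Z),\zeta)=(f(v)\nabla\delta,\zeta)_Q,$$
$$(\mathcal A(Z),\zeta)=(\delta f(v),\nabla\zeta)_Q-\big\langle\delta(\{f(v)\}n+S[\![v]\!]),[\![\zeta]\!]\big\rangle_Q\qquad(\zeta\in X).$$
The discrete entropies are $E^\pm(y)=|\omega|^{-1}\sum_{K\subset\omega}Q_K[\Psi^*_{\nabla\varphi^\pm}(y)]$.

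For a linear system $g(v)=\mathcal Gv$, $f_j(v)=L_jv$, put $L_n=\sum_j n_jL_j$ and
$$M_\pm=\mathcal G-\sum_jL_j\partial_j\varphi^\pm,\qquad N=M_--M_+,\qquad M(s)=M_--sN,$$
$$(Aw,\zeta)=\sum_j(\delta L_jw,\partial_j\zeta)-\big\langle\delta(L_n\{w\}+S[\![w]\!]),[\![\zeta]\!]\big\rangle .$$
Then $\mathcal N=NM_-^{-1}$ and $\mathcal A=AM_-^{-1}$. *Freezing* a nonlinear system at a state $v_\circ$ means taking $\mathcal G=g'(v_\circ)$ and $L_j=f_j'(v_\circ)$.

### The scheme

On each front we store a piecewise polynomial $y\approx G_{\nabla\varphi}(v)$, starting from $\Pi g(v(\cdot,0))$. A tent replaces $y\in X$ by $y^+\in X$.

Since $\delta=0$ on $\partial\omega$, the fronts $\varphi^\pm$ have the same mean slope $\bar\xi$ on $\omega$. Define
$$\bar v=V_{\bar\xi}\Big(|\omega|^{-1}\!\int_\omega y\Big),\qquad \bar y^\pm=G^\pm(\bar v),\qquad a=\|y-\bar y^-\| .$$
We call $\bar v$ the *mean state*. Both $\bar y^\pm$ have the same mean as $y$, and $E^+(\bar y^+)=E^-(\bar y^-)=:\bar E$.

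Let $I$ be interpolation in $s$ at the $p+2$ points $l/(p+1)$. Let $[\cdot]_i$ denote the coefficient of $s^i$.

**Step 1 (forward expansion).** Put $Z_0=y$ and $Z^i(s)=\sum_{l\le i}s^lZ_l$, where
$$Z_{i+1}=\Big[I\Big(\mathcal N(Z^i)+\tfrac1{i+1}\mathcal A(Z^i)\Big)\Big]_i,\qquad 0\le i<p .$$
Set $Z=Z^p$, $Y=Z-sI\mathcal N(Z)$ and $r=I\mathcal A(Z)-Y'$.

**Step 2 (adjoint correction).** Freeze at $\bar v$. Starting from $c_{p+1}=0$, compute
$$c_j=\frac1{j!}\int_0^1(1-s)^jr\,ds+(A-jN)M_+^{-1}c_{j+1},\qquad j=p,\dots,0 .$$
Set $\Phi(y)=Y(1)+c_0$.

**Step 3 (entropy scaling).** Set
$$y^+=\bar y^++\theta\,(\Phi(y)-\bar y^+),\qquad \theta=\min\Big\{1,\frac{E^-(y)-\bar E}{E^+(\Phi(y))-\bar E}\Big\},$$
with $\theta=1$ if the denominator vanishes.

**Optional shock switch.** Use $\theta=0$ whenever $a>h_T^{1/2}$.

Step 3 adapts the scaling limiters of [22, 13] to a tent. Mesh-dependent thresholds like the switch go back at least to [2].

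The scheme uses at most $(p+1)(p+2)$ evaluations of $(\mathcal N,\mathcal A)$ and $p$ applications of $A$. It inverts only the ordinary element mass matrices, the elementwise $m\times m$ matrices $M_+$, and the pointwise change of variables $G_\xi$ used in mapped tent methods.

### Results

Constants may depend on $d,m,p$, shape regularity, the quadratures, $S$ and the bounds on the equation. In Theorem 2(b,c) they may also depend on the exact solution.

**Theorem 1 (linear systems).** *Let $\mathcal G,L_j$ be bounded, symmetric and elementwise constant, with $L_n$ single-valued on facets and $M_\pm\ge\gamma_0$. Here $S$ may be any bounded, facetwise constant, symmetric matrix with $L_n^2\le CS$, which includes the upwind flux. Steps 1–2 define a linear map $M_-w\mapsto M_+Rw$ that costs $2p+1$ applications of $A$. There is $\lambda_0>0$, independent of the mesh size, such that for $\lambda\le\lambda_0$,*
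$$(M_+Rw,Rw)\le(M_-w,w)\qquad\text{for all }w\in X.$$

**Theorem 2 (nonlinear systems).** *Assume (H). There is $\lambda_0>0$ such that the following hold for $\lambda\le\lambda_0$, with or without the switch.*

*(a) For every tent and every input, $\int_\omega y^+=\int_\omega y$ and $E^+(y^+)\le E^-(y)$.*

*(b) If $v\in C^{p+2}(\Omega\times[0,t_*])$ is a solution and $h$ is small enough, then on every front*
$$\|V_{\nabla\varphi}(y)-v(\cdot,\varphi)\|_{L^2(\Omega)}\le Ce^{C\Lambda}h^{p+1/2}.\tag{3}$$
*Neither quasi-uniformity nor any bound on the numerical solution is assumed.*

*(c) Instead of (H), suppose only that the $\psi_j$ are smooth near the range of $v$, and that $\nabla^2\Psi_\xi>0$ on that range for $\xi\in\Xi$. Take $V_\xi$ to be the local inverse near the solution. If $\Lambda$ is bounded and $h^{p+1/2}(\min_Th_T)^{-d/2}$ is small enough, then the computation is well defined, each of its steps satisfies (a), and (3) holds.*

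Part (c) covers the compressible Euler equations away from vacuum. The exponent $p+\frac12$ is the usual DG rate on general meshes.

**Theorem 3 (discontinuous solutions).** *Assume (H), $\lambda\le\lambda_0$ and bounded measurable initial data $v_0$. Use the switch, and let $h\to0$ with $\Lambda$ bounded. Let $\bar v_h$ equal the mean state on each tent.*

*(a) If $\bar v_h$ converges boundedly almost everywhere, its limit is a weak solution satisfying the entropy inequality for $(\eta,q)$.*

*(b) For a scalar law with $g(v)=v$, the functions $\bar v_h$ converge in $L^1(\Omega\times(0,t_*))$ to the Kruzhkov solution. The flux need not be convex.*

## 3. Linear stability

Throughout we take $\lambda\le1$. Let $\mathcal L=\sum_jL_j\partial_j$, acting elementwise. Integration by parts gives
$$A=-\delta\mathcal L-N+B,\qquad A+A^\top+N=-D,\tag{4}$$
where
$$(Bw,\zeta)=\langle\delta L_n[\![w]\!],\{\zeta\}\rangle-\langle\delta S[\![w]\!],[\![\zeta]\!]\rangle,\qquad (Dw,\zeta)=2\langle\delta S[\![w]\!],[\![\zeta]\!]\rangle .$$
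Write $|w|_D^2=(Dw,w)$. By the inverse and trace inequalities, $A$, $N$, $D$ and $\delta\mathcal L$ have norm $O(\lambda)$, and
$$\|Bw\|+\|Dw\|\lesssim\lambda^{1/2}|w|_D.\tag{5}$$

For $w,z\in X$, put $w_0=w$, $z_0=z$ and
$$(i+1)M_-w_{i+1}=(A+(i+1)N)w_i,\qquad (j+1)M_+z_{j+1}=(A^\top-jN)z_j .$$
Define the forward and backward polynomials, and their dissipations, by
$$\tilde w=\sum_{i=0}^ps^iw_i,\quad \check z=\sum_{j=0}^p(1-s)^jz_j,\quad J(w)^2=\int_0^1|\tilde w|_D^2\,ds,\quad J^*(z)^2=\int_0^1|\check z|_D^2\,ds .$$
Comparing coefficients gives
$$A\tilde w-(M\tilde w)'=(p+1)s^pM_-w_{p+1},\qquad M\check z'+A^\top\check z=(p+1)(1-s)^pM_+z_{p+1}.\tag{6}$$
Transposing the recursion in Step 2 shows that, for any $r$,
$$(c_0,z)=\int_0^1(r,\check z)\,ds\qquad(z\in X).\tag{7}$$

For a linear system with $y=M_-w$, all interpolations in Step 1 are exact. Hence $Z=M_-\tilde w$, $Y=M\tilde w$, and $r$ is the first expression in (6). Computing $w_1,\dots,w_{p+1}$ and then $c_0$ takes $2p+1$ applications of $A$. Keeping only $\int_0^1r\,ds$ in $c_0$ would give the SAT method with $p+1$ stages.

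The forward half of the next lemma is essentially the low-order estimate of [9, §4], which was inspired by [20].

**Lemma 4.** $\|w_{p+1}\|\lesssim\lambda^{1/2}J(w)$ *and* $\|z_{p+1}\|\lesssim\lambda^{1/2}J^*(z)$.

*Proof.* Let $T_i=M_-^{-1}(iN-\delta\mathcal L)$. For a piecewise polynomial $\pi$, the product rule gives
$$T_i(\delta^i\pi)=-\delta^{i+1}M_-^{-1}\mathcal L\pi .$$
Since $\mathcal L$ lowers the degree, $T_p\cdots T_0=0$ on $X$.

By (4), $(i+1)w_{i+1}=T_iw_i+M_-^{-1}Bw_i$. Unrolling this recursion and using (5) gives $\|w_{p+1}\|\lesssim\lambda^{1/2}\sum_{i\le p}|w_i|_D$. Each $w_i$ is the integral of $\tilde w$ against a fixed polynomial in $s$, so $|w_i|_D\lesssim J(w)$.

For $z$, replace $M_-$ by $M_+$ and use $A^\top-jN=-(jN-\delta\mathcal L)-B-D$. ∎

**Proposition 5.** *For all $w\in X$,*
$$\big|(M_-w,w)-(M_+Rw,Rw)-J(w)^2\big|\lesssim\lambda J(w)^2,\qquad J^*(Rw)\lesssim J(w).$$

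*Proof.* Write $J=J(w)$. Lemma 4, (6) and (7) give $\sup_s\|r\|+\|c_0\|\lesssim\lambda^{1/2}J$. By (4),
$$\frac d{ds}(M\tilde w,\tilde w)=-|\tilde w|_D^2-2(r,\tilde w).$$
Take $z=\tilde w(1)$, so that $Rw=z+M_+^{-1}c_0$. Integrating and using (7), we obtain
$$(M_+Rw,Rw)=(M_-w,w)-J^2+2\int_0^1(r,\check z-\tilde w)\,ds+(M_+^{-1}c_0,c_0).\tag{8}$$

By (4) again, $M\tilde w'+A^\top\tilde w=-F$, where $F=D\tilde w+r$. Expand
$$F=\sum_{j\le p}(1-s)^jF_j,\qquad \check z-\tilde w=\sum_{j\le p}(1-s)^je_j .$$
Then $\|F_j\|\lesssim\lambda^{1/2}J$ by (5), and $e_0=0$. Subtracting the equation for $\tilde w$ from the second identity in (6) gives
$$(j+1)M_+e_{j+1}=(A^\top-jN)e_j-F_j\qquad(j<p).$$
Thus $\sup_s\|\check z-\tilde w\|\lesssim\lambda^{1/2}J$, and the last two terms of (8) are $O(\lambda J^2)$.

Finally, the backward polynomial of $Rw$ differs from $\check z$ by $O(\|c_0\|)$. It therefore differs from $\tilde w$ by $O(\lambda^{1/2}J)$, which gives the second estimate. ∎

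Choose $\lambda_0$ so that the first error in Proposition 5 is at most $J(w)^2/2$. **This proves Theorem 1.** Under (H), one $\lambda_0$ works for all frozen states.

For later use, put
$$P=M_+RM_-^{-1},\qquad (e,e')_\pm=(M_\pm^{-1}e,e'),\qquad \Gamma(e,e')=(e,e')_--(Pe,Pe')_+ .$$
The form $\Gamma$ is positive semidefinite. Writing $|e|_\Gamma^2=\Gamma(e,e)$, we have
$$J^*(M_+^{-1}Pe)\lesssim J(M_-^{-1}e)\simeq|e|_\Gamma\lesssim\|e\|.\tag{9}$$

## 4. Conservation and entropy

From now on assume (H).

**Lemma 6.** *$\Phi$ preserves the mean. If $P$ is frozen at any state $v_\circ$, then for all $y\in X$,*
$$\|\Phi(y)-G^+(v_\circ)\|+\|\Phi'(y)-P\|\lesssim\|y-G^-(v_\circ)\|.$$

*Proof.* By (7) and integration by parts in $s$, with $\check z$ frozen at $\bar v$,
$$(\Phi(y),z)=(y,\check z(0))+\int_0^1\big[(Y,\check z')+(I\mathcal A(Z),\check z)\big]ds.\tag{10}$$
If $z$ is constant on $\omega$, then $A^\top z=0$, $\check z\equiv z$ and $(\mathcal A(Z),z)=0$. So the mean is preserved.

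All derivatives of $\mathcal N$ and $\mathcal A$ of positive order are bounded on $X$. The same is therefore true of the maps $y\mapsto Z,Y,r,\bar v$. Also $c_0=\mathcal C(\bar v)r$, where the linear operator $\mathcal C$ and its derivative in $\bar v$ are bounded.

At $y=G^-(v_\circ)$ we have $\mathcal N(y)=-\mathcal A(y)=f(v_\circ)\nabla\delta$. Hence $Z\equiv y$, $r=0$, $\bar v=v_\circ$ and $\Phi(y)=G^+(v_\circ)$. Since $r=0$, differentiating the algorithm at this point gives the frozen linear algorithm, so $\Phi'=P$ there.

For general $y$ we have $\sup_s\|r\|\lesssim\|y-G^-(v_\circ)\|$. Both bounds now follow from $\Phi=Y(1)+\mathcal C(\bar v)r$ and the product rule. ∎

Define the relative entropies
$$E^\pm(y|U)=E^\pm(y)-E^\pm(U)-(\nabla E^\pm(U),y-U)\simeq\|y-U\|^2 .$$
At $G^\pm(v_\circ)$, the gradient of $E^\pm$ is the constant $v_\circ$ and its Hessian is $M_\pm^{-1}$. Third derivatives are bounded. Since means agree, the numerator and denominator in Step 3 are
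$$\mathcal E=E^-(y|\bar y^-)\simeq a^2,\qquad \mathcal E^*=E^+(\Phi(y)|\bar y^+)\simeq\|\Phi(y)-\bar y^+\|^2.\tag{11}$$
Thus $0\le\theta\le1$, and convexity gives $E^+(y^+)-\bar E\le\theta\mathcal E^*\le\mathcal E$. Scaling preserves the mean. **This proves Theorem 2(a).**

**Lemma 7.** *Suppose the switch does not act. Put $\Delta=E^+(\Phi(y))-E^-(y)$ and $\ell=\|y^+-\Phi(y)\|$. Then*
$$a\ell\lesssim\max(\Delta,0),\qquad \ell\lesssim a^2 .$$

*Proof.* If $\Delta\le0$ or $a=0$, then $\ell=0$. Otherwise $\mathcal E^*>\mathcal E$ and $1-\theta=\Delta/\mathcal E^*$. By (11), $\ell\lesssim\Delta/\sqrt{\mathcal E^*}\lesssim\Delta/a$.

Now freeze at $\bar v$. By Lemma 6, $\Phi(y)-\bar y^+$ is $O(a)$ and equals $P(y-\bar y^-)+O(a^2)$. Taylor expansion of $\mathcal E^*$ and $\mathcal E$ gives
$$\Delta=-\tfrac12|y-\bar y^-|_\Gamma^2+O(a^3)\le Ca^3 .\qquad∎$$

## 5. Consistency

Let $v$ be a $C^{p+2}$ solution. In this section and in Proposition 9, we abbreviate $h_T$ to $h$ and put $\mu=h^{p+1}$.

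Let $U^\pm=\Pi G^\pm(v(\cdot,\varphi^\pm))$. These have equal means. Freeze at the mean state $v_\circ$ of $U^-$, so that $v=v_\circ+O(h)$ on the tent. Put
$$W=U^--G^-(v_\circ),\qquad b=\|W\|\lesssim h,\qquad \rho=\Phi(U^-)-U^+ .$$

**Lemma 8.** *For all $e\in X$,*
$$\|\rho\|\lesssim\mu,\qquad |(\rho,Pe)_+|\lesssim\mu|e|_\Gamma+h\mu\|e\|,\tag{12}$$
$$|W|_\Gamma\lesssim b^2+\mu,\qquad |E^+(U^+)-E^-(U^-)|\lesssim\mu^2.\tag{13}$$

*Proof.* **Approximation.** Let $F$ be a smooth function, possibly depending on the element. Then
$$\partial_s^jF(\hat v)=\delta^j\,(\partial_t^jF(v))(x,\varphi^-+s\delta)=O(h^j)\qquad(1\le j\le p+2).$$
Taylor expansion in $(x,t)$ gives two further facts in the maximum norm:

1. For $0\le j\le p$, $\partial_s^jF(\hat v)$ is within $O(\mu)$ of a piecewise polynomial of degree $p$ in $x$.
2. $F(\hat v)$ is within $O(h\mu)$ of a piecewise polynomial of degree $p+1$.

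**Spatial defects.** Define
$$\hat Z=\Pi G^-(\hat v),\qquad \hat Y=\hat Z-s\Pi(f(\hat v)\nabla\delta),\qquad \chi=\hat Z-G^-(\hat v),$$
$$\alpha=\mathcal A(\hat Z)-\hat Y',\qquad \beta=\mathcal N(\hat Z)-\Pi(f(\hat v)\nabla\delta).$$
Then $\hat Y(0)=U^-$, $\hat Y(1)=U^+$ and $\chi\perp X$. By (2),
$$(\hat Y',\zeta)=(\delta f(\hat v),\nabla\zeta)-\langle\delta f(\hat v)n,[\![\zeta]\!]\rangle .$$
By fact 1, $\chi$ and its first $p$ derivatives in $s$ are $O(\mu)$. So are those of $V^-(\hat Z)-\hat v$, of $f(V^-(\hat Z))-f(\hat v)$, and of the quadrature errors for $f(\hat v)$. Hence
$$\|\partial_s^j\alpha\|+\|\partial_s^j\beta\|\lesssim\mu\qquad(j\le p).\tag{14}$$

More precisely, $f_j(V^-(\hat Z))=f_j(\hat v)+L_jM_-^{-1}\chi+O(h\mu)$. By fact 2, the volume quadratures may be replaced by integrals at a cost $O(h\mu\|\zeta\|)$. The terms containing $\chi$ then vanish, because $\zeta$ and $\delta\partial_j\zeta$ belong to $X$.

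On facets, the numerical flux differs from $f(\hat v)n$ by $O(\mu)$. This contributes $O(\mu|\zeta|_D)$, since $S>0$. The facet quadrature error for $f(\hat v)n$ is $O(h\mu\|\zeta\|)$, by fact 2 and exactness to degree $2p+2$. Thus
$$\|\beta\|\lesssim h\mu,\qquad|(\alpha,\zeta)|\lesssim\mu|\zeta|_D+h\mu\|\zeta\|.\tag{15}$$

**Forward expansion.** Run Step 1 with $y=U^-$. Let $\hat Z_i$ be the Taylor coefficients of $\hat Z$ at $s=0$, and let $\hat Z^i$ be its Taylor polynomials. We have
$$(\hat Z-s\mathcal N(\hat Z))'=\mathcal A(\hat Z)-\alpha-(s\beta)' .$$
Comparing Taylor coefficients and using (14),
$$\hat Z_{i+1}=\big[\mathcal N(\hat Z^i)+\tfrac1{i+1}\mathcal A(\hat Z^i)\big]_i+O(\mu)\qquad(i<p).$$
Since $\partial_s^j\hat Z^i=O(h^j)$ for $j\ge1$, the chain rule shows that the function in brackets has $(p+2)$-th derivative $O(h\mu)$. Inserting $I$ therefore changes the coefficient by $O(h\mu)$. By induction and Lipschitz continuity, $Z_i-\hat Z_i=O(\mu)$ for $i\le p$. Consequently
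$$\kappa:=M_-^{-1}(Z-\hat Z)=O(\mu)\quad\text{on }[0,1].$$

Both $Z$ and $\hat Z$ are within $O(h)$ of $G^-(v_\circ)$. Hence $\mathcal A(Z)=\mathcal A(\hat Z)+A\kappa+O(h\mu)$, and likewise for $\mathcal N$. The $(p+2)$-th derivatives of $\mathcal A(\hat Z)$, $\mathcal N(\hat Z)$ and $\kappa$ are $O(h\mu)$. Using (15), we get
$$Y=\hat Y+M\kappa+O(h\mu),\qquad I\mathcal A(Z)=\hat Y'+\alpha+A\kappa+O(h\mu).$$

**Adjoint correction.** Insert these expressions in (10), and subtract the identity $(U^+,z)=(U^-,\check z(0))+\int_0^1(\hat Y,\check z)'ds$. This gives
$$(\rho,z)=\int_0^1\big[(\kappa,M\check z'+A^\top\check z)+(\alpha,\check z)\big]ds+O(h\mu\|z\|).$$
By (6), Lemma 4 and (15), $|(\rho,z)|\lesssim\mu J^*(z)+h\mu\|z\|$. Together with $J^*(z)\lesssim\|z\|$ and (9), this proves (12).

**Proof of (13).** Let $\tilde w$ be the forward polynomial of $M_-^{-1}W$. Linearizing Step 1 at $G^-(v_\circ)$ gives $V^-(Z)=v_\circ+\tilde w+O(b^2)$. We also have $V^-(Z)=\hat v+O(\mu)$, and $\hat v$ is continuous. So the jumps of $\tilde w$ are $O(b^2+\mu)$, and (9) bounds $|W|_\Gamma$.

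The exact solution carries equal entropy through the top and the bottom of the tent. On either front, replacing $G^\pm(v)$ by $U^\pm$ changes the mean entropy by
$$(v-\Pi v,\,U^\pm-G^\pm(v))+O(\mu^2)=O(\mu^2).$$
The polynomials $U^\pm$ have bounded derivatives on each element, so quadrature adds $O(h^{2p+2})=O(\mu^2)$. ∎

## 6. The error estimate

**Proposition 9.** *For $h_T$ small enough and every input $y\in X$,*
$$E^+(y^+|U^+)\le(1+C_1h_T)\,E^-(y|U^-)+C_1h_T^{2p+2}.$$

*Proof.* Put $e=y-U^-$, $\varepsilon=\|e\|$ and $H=E^-(y|U^-)\simeq\varepsilon^2$. We must bound $E^+(y^+|U^+)-H$ by $C(h\varepsilon^2+\mu^2)$.

Since $|\bar v-v_\circ|\lesssim\varepsilon$, we have $a\lesssim b+\varepsilon$ and $b\lesssim a+\varepsilon$. Lemma 6 gives
$$\Phi(y)-U^+=Pe+\rho+O((b+\varepsilon)\varepsilon).\tag{16}$$

Let $y'\in X$ have the same mean as $y$, and put $\nu^\pm=\nabla E^\pm(U^\pm)-v_\circ$. By conservation and (13),
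$$E^+(y'|U^+)-H=E^+(y')-E^-(y)-\mathcal M(y')+O(\mu^2),\tag{17}$$
where $\mathcal M(y')=(\nu^+,y'-U^+)-(\nu^-,e)$.

Taylor expansion and Lemma 6 give
$$\nu^-=M_-^{-1}W+O(b^2),\qquad \nu^+=M_+^{-1}(PW-\rho)+O(b^2+\mu^2).$$
Therefore
$$(\nu^+,Pe+\rho)-(\nu^-,e)=-\Gamma(W,e)-(\rho,Pe)_++(\rho,PW)_+-(\rho,\rho)_++O\big((b^2+\mu^2)(\varepsilon+\mu)\big).$$
Apply Lemma 8, (16) and the Cauchy–Schwarz inequality for $\Gamma$. This yields
$$|\mathcal M(y')|\lesssim\mu|e|_\Gamma+b^2\varepsilon+h\mu(b+\varepsilon)+\mu^2+(b+\mu)\big[(b+\varepsilon)\varepsilon+\|y'-\Phi(y)\|\big].\tag{18}$$
Recall that $b\lesssim h$ and $\mu\le h^2$.

**Case 1: the switch does not act and $\varepsilon\ge h$.** Lemma 7 gives $\ell\lesssim a^2\lesssim\varepsilon^2$. Hence $|\mathcal M(y^+)|\lesssim h\varepsilon^2$ by (18). The entropy inequality and (17) give the claim.

**Case 2: the switch does not act and $\varepsilon<h$.** Expand both relative entropies using the Hessians $M_\pm^{-1}$. With (16),
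$$E^+(\Phi(y)|U^+)-H=-\tfrac12|e|_\Gamma^2+(\rho,Pe)_++O\big((b+\varepsilon)\varepsilon^2+h\mu\varepsilon+\mu^2\big).$$
By (12) and Young's inequality,
$$E^+(\Phi(y)|U^+)-H\le-\tfrac14|e|_\Gamma^2+C\big((b+\varepsilon)\varepsilon^2+h\mu\varepsilon+\mu^2\big).\tag{19}$$
This is at most $C(h\varepsilon^2+\mu^2)$, so it remains to control the limiter.

Take $y'=\Phi(y)$ in (17) and (18). The negative term in (19) absorbs $\mu|e|_\Gamma$, leaving
$$\Delta\le C\big((b+\varepsilon)^2\varepsilon+h\mu(b+\varepsilon)+\mu^2\big).$$
If $a\le\varepsilon+h^{p+1/2}$, use $\ell\lesssim a^2$. Otherwise $b+\varepsilon\lesssim a$ and $a>h^{p+1/2}$, and we use $a\ell\lesssim\max(\Delta,0)$. In both situations,
$$\ell\lesssim h\varepsilon+h^{1/2}\mu .$$
Limiting therefore changes the relative entropy by at most $C(\varepsilon+\mu+\ell)\ell\lesssim h\varepsilon^2+\mu^2$.

**Case 3: the switch acts.** Now $h^{1/2}<a\lesssim h+\varepsilon$, so $\varepsilon\ge h$ for small $h$. We have $y^+=\bar y^+$ and $\|y^+-\Phi(y)\|\lesssim a$. By (18),
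$$|\mathcal M(y^+)|\lesssim h\varepsilon^2+ha\le h\varepsilon^2+h^{1/2}a^2 .$$
In (17), the last term is absorbed by $E^+(y^+)-E^-(y)=-\mathcal E\le-a^2/C$. ∎

**Proof of Theorem 2(b).** On the current front let $U=\Pi G_{\nabla\varphi}(v(\cdot,\varphi))$. Let $\mathcal H_K\simeq\|y-U\|_{L^2(K)}^2$ be the unnormalized discrete relative entropy on $K$. Initially all $\mathcal H_K$ vanish.

Give each element a clock $\tau_K$, initially zero. When $T$ is pitched, reset every clock in $\omega$ to $h_T+\max_{K\subset\omega}\tau_K$. By the definition of depth, $\tau_K\le\Lambda$ at all times.

By Proposition 9, pitching $T$ increases $\sum_Ke^{-C_1\tau_K}\mathcal H_K$ by at most $C_1|\omega|h_T^{2p+2}$. Summing and using (1), we find that on every front
$$\|y-U\|^2_{L^2(\Omega)}\lesssim\Lambda e^{C_1\Lambda}h^{2p+1}.\tag{20}$$
The projection error is $O(h^{p+1})$ and $V_\xi$ is Lipschitz, so (3) follows. ∎

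**Proof of Theorem 2(c).** For $v_1$ in the compact range of $v$, let $\pi_j$ be the quadratic Taylor polynomial of $\psi_j$ at $v_1$. Take a smooth cutoff $\vartheta$ supported in the unit ball and equal to $1$ near $0$. Put
$$\tilde\psi_j=\pi_j+\vartheta\big((\cdot-v_1)/\sigma\big)(\psi_j-\pi_j).$$
The Hessians of $\tilde\psi_j$ differ everywhere from $\nabla^2\psi_j(v_1)$ by $O(\sigma)$. For one small fixed $\sigma$, these modified systems satisfy (H) uniformly in $v_1$.

On a given tent, choose $v_1$ to be a value of $v$ there. All states used by the modified scheme lie within $C(\varepsilon+h_T)$ of $v_1$. If $\varepsilon+h_T$ is below a fixed threshold, the original and modified schemes thus coincide on this tent, and $v$ solves both systems there. Part (a) and Proposition 9 then apply.

Now argue by induction over tents. Estimate (20) for the preceding tents gives
$$\varepsilon\le C(\Lambda)\,h^{p+1/2}(\min_Th_T)^{-d/2}.$$
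By hypothesis this keeps $\varepsilon+h_T$ below the threshold, which closes the induction. ∎

## 7. Discontinuous solutions

We prove Theorem 3. Total entropy is bounded initially. It is bounded below on the last front, because $\Psi_0^*\ge-\psi_0(0)$. By (11), a switched tent dissipates at least $|\omega|a^2/C$, so the sum of $|\omega|a^2$ over switched tents is bounded.

On switched tents $h_Ta\le h^{1/2}a^2$, and on the others $a\le h^{1/2}$. With (1), this gives
$$\sum_T|\omega_T|h_T(a_T+a_T^2)\lesssim h^{1/2}.\tag{21}$$

Let $(\tilde\eta,\tilde q)$ be a smooth pair of functions of $v$. Its density on a front is
$$\tilde E_\xi(y)=\tilde\eta(V_\xi(y))-\tilde q(V_\xi(y))\cdot\xi,\qquad\xi=\nabla\varphi .$$
Let $\Theta_T$ be the increase of $\sum_KQ_K[\tilde E_\xi(y)]$ across $T$.

Take $\zeta\in C^1(\Omega\times[0,t_*])$ vanishing at $t_*$. Let $\zeta_T$ be one of its values on $T$, and let $\zeta_K$ be the mean of $\zeta(x,\varphi(x))$ over $K$. The increase of $\sum_K\zeta_KQ_K[\tilde E_\xi(y)]$ across $T$ is
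$$\zeta_T\Theta_T+\Big[\sum_{K\subset\omega}(\zeta_K-\zeta_T)Q_K[\tilde E_\xi(y)]\Big]_{\rm bottom}^{\rm top}.$$
If the state in the bracket is replaced by $\bar v$, the divergence theorem turns the bracket into $\iint_T(\tilde\eta(\bar v)\zeta_t+\tilde q(\bar v)\cdot\nabla\zeta)$.

The states on both fronts are within $O(a)$ of $\bar v$. The replacement therefore costs $O(\|\zeta\|_{C^1}|\omega|h_T(a+a^2))$ in either of two situations:

* the pair is globally Lipschitz;
* its gradient grows at most linearly and $\bar v_h$ is bounded.

Summing over tents and using (21), we obtain
$$\iint\big(\tilde\eta(\bar v_h)\zeta_t+\tilde q(\bar v_h)\cdot\nabla\zeta\big)+\int\tilde\eta(v_0)\zeta(\cdot,0)=-\sum_T\zeta_T\Theta_T+o(1)\|\zeta\|_{C^1}.\tag{22}$$
Here the error in the initial term is controlled by the $L^1$ distance from $g(v_0)$ to its element means, which tends to zero. The $o(1)$ is uniform over pairs with a common Lipschitz constant.

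**Part (a).** For each component of $(g,f)$ we have $\Theta_T=0$. For $(\eta,q)$ we have $\Theta_T\le0$. Pass to the limit in (22).

**Part (b).** For $k\in\mathbb R$ and $0<\sigma\le1$, take
$$\tilde\eta(v)=\sqrt{(v-k)^2+\sigma^2},\qquad \tilde q(v)=\int_k^v\tilde\eta'f' .$$
These pairs are uniformly Lipschitz. They differ by $O(\sigma)$ from $|v-k|$ and $q_k(v)=\operatorname{sgn}(v-k)(f(v)-f(k))$.

Direct differentiation gives $\tilde E_\xi'=\tilde\eta'\circ V_\xi$. Thus $\tilde E_\xi$ is convex, with
$$\tilde E_\xi''=(\tilde\eta''\circ V_\xi)\,(\Psi_\xi^*)'',\qquad|\tilde E_\xi'''|\lesssim\sigma^{-2}.$$
Expand about $\bar y^\pm$. The constant and linear terms on the top and bottom cancel by conservation. On a switched tent, convexity gives $\Theta_T\le0$. On any other tent,
$$\Theta_T/|\omega|=\tilde\eta''(\bar v)\big(E^+(y^+)-E^-(y)\big)+O(\sigma^{-2}a^3)\le C\sigma^{-2}h_T^{3/2}.$$
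Take $\sigma=h^{1/6}$. By (1) and (22), for $\zeta\ge0$ and uniformly in $k$,
$$\iint\big(|\bar v_h-k|\zeta_t+q_k(\bar v_h)\cdot\nabla\zeta\big)+\int|v_0-k|\zeta(\cdot,0)\ge-o(1)\|\zeta\|_{C^1}.\tag{23}$$

We finish by doubling variables. By Kruzhkov's theorem [12], there is a unique bounded $u\in C([0,\infty);L^1(\Omega))$ with $u(0)=v_0$ and $\partial_t|u-k|+\operatorname{div}q_k(u)\le0$ for all $k$.

Let $\varrho\ge0$ be a mollifier supported in $\{|x|<\epsilon,\ 0<t<\epsilon\}$, and put $\zeta=(t_*-t)\varrho(x-x',t'-t)$. Use (23) with $k=u(x',t')$ and integrate in $(x',t')$. Add the entropy inequality for $u$ with $k=\bar v_h(x,t)$, integrated in $(x,t)$. The terms containing derivatives of $\varrho$ cancel, leaving
$$\int|\bar v_h(x,t)-u(x',t')|\,\varrho(x-x',t'-t)\le t_*\int|v_0(x)-u(x',t')|\,\varrho(x-x',t')+C_\epsilon\,o(1),$$
where each integral is over all displayed variables. Let $h\to0$ and then $\epsilon\to0$. The $L^1$ continuity of $u$ gives $\bar v_h\to u$ in $L^1$. ∎

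## 8. Local time steps with bounded depth

Bounded depth places no further restriction on the spatial mesh, as the following construction shows.

For each vertex $i$ with patch diameter $h_i$, choose $k_i=2^{-l_i}t_*$ with $l_i\in\mathbb N$ and $\gamma h_i/2<k_i\le\gamma h_i$, where $\gamma$ is a small constant. Label the vertices by uniformly bounded odd primes $P_i$ so that neighbours have different labels. This is possible because vertex degrees are bounded.

For $0\le j<2^{l_i}$, the $j$-th tent at $i$ raises that vertex from $jk_i$ to $(j+1)k_i$. Pitch tents in increasing order of the *key* $(j+1/P_i)k_i$.

At every moment, the height of vertex $i$ is within $k_i$ of the current key. Slopes are therefore $O(\gamma)$. For small $\gamma$, both causality and $\lambda\le\lambda_0$ hold.

Let $i,i'$ be neighbours with $k_i=2^lk_{i'}$, where $l\ge0$ is bounded by shape regularity. Their keys differ by $k_{i'}/(P_iP_{i'})$ times an integer congruent to $2^lP_{i'}$ modulo $P_i$. This integer is nonzero.

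Hence, along any sequence in the definition of depth, the key increases by at least $h_T/C$ at each step. All keys lie in $(0,t_*)$, so $\Lambda\le Ct_*$.

**Scope.** We have treated periodic problems and have not optimized $\lambda_0$. For systems that satisfy only the local hypothesis of Theorem 2(c), we make no claim about positivity or convergence after shocks form.

## References

1. X.-K. Chen, Y. Liu, C.-W. Shu, *The error estimate of entropy-stable discontinuous Galerkin methods for hyperbolic conservation laws*, arXiv:2608.06642.
2. F. Coquel, P. LeFloch, *Convergence of finite difference schemes for conservation laws in several space dimensions: the corrected antidiffusive flux approach*, Math. Comp. 57 (1991).
3. C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016.
4. D. Drake, J. Gopalakrishnan, J. Schöberl, C. Wintersteiger, *Convergence analysis of some tent-based schemes for linear hyperbolic systems*, arXiv:2101.04798.
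5. R. S. Falk, G. R. Richter, *Explicit finite element methods for symmetric hyperbolic equations*, SIAM J. Numer. Anal. 36 (1999).
6. J. Gopalakrishnan, M. Hochsteger, J. Schöberl, C. Wintersteiger, *An explicit mapped tent pitching scheme for Maxwell equations*, arXiv:1906.11029.
7. J. Gopalakrishnan, J. Schöberl, C. Wintersteiger, *Mapped tent pitching schemes for hyperbolic systems*, arXiv:1604.01081.
8. J. Gopalakrishnan, J. Schöberl, C. Wintersteiger, *Structure aware Runge–Kutta time stepping for spacetime tents*, arXiv:2002.12243.
9. J. Gopalakrishnan, Z. Sun, *Stability of structure-aware Taylor methods for tents*, arXiv:2203.05176.
10. M. J. Grote, S. R. J. Michel, S. A. Sauter, *Explicit local time-stepping for the inhomogeneous wave equation with optimal convergence*, arXiv:2409.18085.
11. M. Hochbruck, M. Scheifinger, *Local time-integration for Friedrichs' systems*, arXiv:2503.05282.
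12. S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970).
13. Y. Liu, W. Guo, Y. Jiang, Z. Sun, *A limiter-based approach to construct high-order fully-discrete entropy stable explicit DG schemes for hyperbolic conservation laws*, arXiv:2603.27478.
14. Y. Liu, Y. Jiang, M. Zhang, *High-order fully discrete entropy-stable DG methods with compact explicit single-step time discretizations*, arXiv:2610.30535.
15. J. Luo, C.-W. Shu, Q. Zhang, *A priori error estimates to smooth solutions of the third order Runge–Kutta discontinuous Galerkin method for symmetrizable systems of conservation laws*, ESAIM: M2AN 49 (2015).
16. P. Monk, G. R. Richter, *A discontinuous Galerkin method for linear symmetric hyperbolic systems in inhomogeneous media*, J. Sci. Comput. 22 (2005).
17. G. Strang, *Accurate partial difference methods II. Non-linear problems*, Numer. Math. 6 (1964).
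18. Z. Sun, *Fully discrete multi-entropy-stable compact Runge–Kutta discontinuous Galerkin methods for hyperbolic conservation laws*, arXiv:2610.18837.
19. Y. Wei, C.-W. Shu, *A class of high-order discontinuous-Galerkin methods satisfying infinitely many entropy conditions with provable error estimates and strong convergence for general nonlinear conservation laws*, arXiv:2609.04687.
20. Y. Xu, Q. Zhang, C.-W. Shu, H. Wang, *The $L^2$-norm stability analysis of Runge–Kutta discontinuous Galerkin methods for linear hyperbolic equations*, SIAM J. Numer. Anal. 57 (2019).
21. Q. Zhang, C.-W. Shu, *Error estimates to smooth solutions of Runge–Kutta discontinuous Galerkin method for symmetrizable systems of conservation laws*, SIAM J. Numer. Anal. 44 (2006).
22. X. Zhang, C.-W. Shu, *On maximum-principle-satisfying high order schemes for scalar conservation laws*, J. Comput. Phys. 229 (2010).
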